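\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\GC}{\operatorname{GC}}
\newcommand{\gc}{\operatorname{gc}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Geodesic complexity and lens spaces]{Geodesic complexity distinguishes homotopy equivalent lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The geodesic complexity of a closed Riemannian manifold is at least its topological complexity. We prove that the two cannot always be made equal by a choice of metric, and that the least geodesic complexity of a manifold is not a homotopy invariant. For a prime $p\ge5$, the lens spaces of dimension $2p-1$ with fundamental group $\Z/p$ are all homotopy equivalent and have topological complexity $2p-1$. The round metric on the homogeneous one attains this value. If $p$ is regular, no Riemannian metric on any of the others does. We also show that the geodesic complexity of a closed $n$-manifold is at most $2n$ for analytic metrics, and that for $n\ge3$ it is infinite for some smooth metric.
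\end{abstract}

\maketitle

\section{Introduction}

A motion planner on a manifold $M$ assigns to each pair of points a path between them. Farber's topological complexity \cite{F03} counts the continuous rules that such a planner needs. Recio-Mitter's geodesic complexity \cite{RM} counts them when all paths are required to be shortest. The first number depends only on the homotopy type of $M$, while the second depends on a metric. This paper is about whether a good choice of metric can always make shortest paths as easy to plan as arbitrary ones.

All manifolds below are closed and connected. Let $PM$ be the space of paths in $M$. For a Riemannian metric $g$, let $GM\subset PM$ be the space of minimal geodesics, parametrized with constant speed. Both spaces map to $M\times M$ by taking endpoints.

\begin{defin}[\cite{F03,RM}]\label{def}
The {\em topological complexity} $\TC(M)$ is the least $m$ such that $M\times M$ is a disjoint union of ENRs $E_0,\ldots,E_m$, over each of which $PM\to M\times M$ has a continuous section. The {\em geodesic complexity} $\GC(M,g)$ is obtained by using $GM$ in place of $PM$. If there is no such $m$, the value is $\infty$.
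\end{defin}

In \cite{RM} the sets $E_i$ need only be locally compact. Our upper bounds use ENRs and our lower bounds use only local compactness, so the results hold with either convention. We write
\[\gc(M)=\min_g\GC(M,g),\]
the minimum being over all smooth Riemannian metrics. Then $\TC(M)\le\gc(M)$.

It is shown in \cite{RM} that $\GC-\TC$ can be arbitrarily large for specially chosen metrics on spheres, but that the standard metrics on spheres, projective spaces, tori and the Klein bottle satisfy $\GC=\TC$. Mescher and Stegemeyer \cite{MS1,MS2} developed estimates for homogeneous manifolds, including $3$-dimensional lens spaces. Davis and Recio-Mitter \cite{DR} proved that the flat $n$-dimensional Klein bottle has geodesic complexity $2n$, and suggested that some general argument might identify this number with the topological complexity. To our knowledge, no closed manifold with $\gc(M)>\TC(M)$ was known. Computations of geodesic complexity have proceeded by describing the cut loci of one given metric, whereas such an example requires an obstruction valid for all metrics.

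We find such examples among lens spaces. Let $p$ be an odd prime, $\G=\Z/p$ and $\zeta=e^{2\pi\sqrt{-1}/p}$. Given integers $q_1,\ldots,q_p$ prime to $p$, let $a\in\G$ act on $\C^p$ by the diagonal matrix with entries $\zeta^{aq_1},\ldots,\zeta^{aq_p}$, and put
\[L(p;q_1,\ldots,q_p)=S^{2p-1}/\G.\]
The number of weights is the prime $p$ itself. We write $L_0=L(p;1,\ldots,1)$ for the homogeneous lens space, and $B_{2r}$ for the Bernoulli numbers, which are $p$-integral when $2\le 2r\le p-3$.

\begin{thm}\label{main}
Let $p\ge5$ be prime and $L=L(p;q_1,\ldots,q_p)$. Then $L$ is homotopy equivalent to $L_0$, and $\TC(L)=2p-1$. Moreover:
\begin{itemize}
\item[(a)] The round metric on $L_0$ has geodesic complexity $2p-1$.
\item[(b)] If $B_{2r}\,(q_1^{-2r}+\cdots+q_p^{-2r})\not\equiv0\pmod p$ for some $r$ with $2\le2r\le p-3$, then $\GC(L,g)\ge2p$ for every Riemannian metric $g$ on $L$.
\end{itemize}
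\end{thm}

Recall that $p$ is {\em regular} if it divides the numerator of none of $B_2,B_4,\ldots,B_{p-3}$. All odd primes less than $37$ are regular.

\begin{cor}\label{cor}
The invariant $\gc$ can exceed $\TC$, and it is not a homotopy invariant of closed manifolds. Indeed, for every prime $p\ge5$,
\[\gc(L(p;1,\ldots,1,2))>\gc(L_0)=\TC(L(p;1,\ldots,1,2)).\]
If $p\ge5$ is regular, then $L(p;q_1,\ldots,q_p)$ has a metric with $\GC=\TC$ if and only if it is diffeomorphic to $L_0$.
\end{cor}

Thus a general argument for $\GC=\TC$ cannot apply to all closed manifolds, even if the metric may be chosen freely.

The obstruction comes from a simple observation: a shortest path never returns to its starting point. As a result, a geodesic motion planner with $m+1$ rules gives a cover of the configuration space $M\times M-\Delta$ by only $m$ open sets, each of which can be pushed toward the diagonal $\Delta$ without touching it (Proposition \ref{general}). For lens spaces we rule out such a cover by a cup product calculation in a $p$-fold covering of the configuration space.

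That configuration spaces can separate homotopy equivalent lens spaces was discovered by Longoni and Salvatore \cite{LS}, using Massey products in the universal cover; see \cite{N} for a related phenomenon in string topology. The use of equivariant maps to plan motions on projective spaces and lens spaces goes back to \cite{FTY} and \cite{G}, and we claim no novelty for the value of $\TC(L)$ by itself.

We also determine how large $\GC(M,g)$ can be. The first part below contains the upper bound of \cite{DR}, and implies that $\gc(M)\le2\dim M$ for every $M$. The second part shows that no bound holds for all smooth metrics.

\begin{thm}\label{range}
Let $M$ be a closed $n$-manifold.
\begin{itemize}
\item[(a)] If $g$ is real analytic, then $\GC(M,g)\le2n$.
\item[(b)] If $n\ge3$, there is a smooth metric $g$ on $M$ with $\GC(M,g)=\infty$.
\end{itemize}
\end{thm}

We do not know the exact value of $\gc(L)$ in Theorem \ref{main}(b), nor whether $\gc-\TC$ is bounded on closed manifolds.

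\section{Upper bound}\label{upper}

In this section, we construct a geodesic motion planner with $2p$ rules on the round lens space $L_0$. Here $p$ may be any odd prime, and $\G$ acts on all spheres by scalar multiplication.

Let $\lambda=(S^{2p-1}\times\C)/\G$ be the standard line bundle over $L_0$, and let
\[T=\{(u,v)\in S^{2p-1}\times\C^p:\la v,u\ra=0\}/\G,\]
where $\la\ ,\ \ra$ is the Hermitian product and $\G$ acts on both coordinates. This is a complex vector bundle of rank $p-1$ over $L_0$, and $T\oplus\C\cong p\lambda$. Multiplying only $v$ by powers of $\zeta$ gives a free action of $\G$ on the unit sphere bundle $ST$, with quotient
\[Q=\{([u],[v])\in L_0\times L_0:\la v,u\ra=0\}.\]
The work lies in the following result.

\begin{thm}\label{eqmap}
There is a $\G$-equivariant map $ST\to S^{2p-3}$.
\end{thm}

\begin{cor}\label{ub}
The round metric on $L_0$ has geodesic complexity at most $2p-1$.
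\end{cor}

\begin{proof}
Put $h=\la v,u\ra$. The distance from $[u]$ to $[v]$ is the least value of $\arccos\operatorname{Re}(\zeta^ah)$ for $a\in\G$. If $v$ is a representative which attains it, then $v\ne-u$, and the short great circle arc from $u$ to $v$ projects to a minimal geodesic. So it suffices to choose such a representative $v$ continuously, in a way compatible with multiplying $u$ and $v$ by the same power of $\zeta$.

The number $h^p$ depends only on $([u],[v])$. Where $h^p\notin(-\infty,0]$, choose $v$ with $|\arg h|<\pi/p$. Where $h^p\in(-\infty,0)$, choose $v$ with $\arg h=\pi/p$. These two domains are manifolds, and their complement is $Q$.

On $Q$ every representative is at distance $\pi/2$ from $u$, so a rule on a subset of $Q$ is given by any section of the covering $ST\to Q$. By Theorem \ref{eqmap}, this covering is pulled back along a map $Q\to S^{2p-3}/\G$. After a homotopy, this map is simplicial for suitable triangulations. For $0\le j\le2p-3$, the preimage of the union of the open $j$-simplices is an ENR over which the covering has a section. This gives $2p-2$ rules on $Q$, and $2p$ rules in all.
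\end{proof}

\begin{proof}[Proof of Theorem \ref{eqmap}]
For a positive integer $e\equiv1\pmod p$, the formula
\[\psi_e(z_1,\ldots,z_k)=(z_1^e/|z_1|^{e-1},z_2,\ldots,z_k)\]
defines an equivariant self-map of $S^{2k-1}$ of degree $e$.

We first try to trivialize $T$. By \cite{Bo}, for $j\le2p-3$ the group $\pi_j(U(p-1))$ is $\Z$ if $j$ is odd and $0$ if $j$ is even, while $\pi_{2p-2}(U(p-1))=\Z/(p-1)!$. Also, for $1\le i\le p-1$, a generator of $\pi_{2i}(BU(p-1))$ has Chern number $\pm(i-1)!$. Suppose that $T$ is trivialized over the $(2i-1)$-skeleton, with $1\le i\le p-1$. The next obstruction $o_i\in H^{2i}(L_0;\Z)=\Z/p$ satisfies
\[\pm(i-1)!\,o_i=c_i(T)=\tbinom pi\,c_1(\lambda)^i=0,\]
and so $o_i=0$. Hence $T$ is trivial over the $(2p-2)$-skeleton, and the remaining obstruction lies in $H^{2p-1}(L_0;\Z/(p-1)!)$. Choose $e\equiv1\pmod p$ divisible by $(p-1)!$, and let $f:L_0\to L_0$ be induced by $\psi_e$. Since $f$ has degree $e$, the bundle $f^*T$ is trivial.

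A unitary trivialization of $f^*T$ gives an equivariant bundle map $L_0\times S^{2p-3}\to ST$ covering $f$. Passing to quotients, we obtain
\[F:L_0\times(S^{2p-3}/\G)\to Q.\]
The map $f$ is the identity on $\pi_1$ and has degree prime to $p$, so it is an isomorphism on homology with coefficients in any $\Z_{(p)}$-module. The map $F$ is a homeomorphism on fibers, and the bundle $Q\to L_0$ has connected structure group. By the Serre spectral sequence, $F$ is an isomorphism on $H_*(-;\Z_{(p)})$.

Choose integers $e_j\equiv1\pmod p$ such that each prime other than $p$ divides infinitely many of them. Let $\Sigma$ be the mapping telescope of the self-maps $\psi_{e_1},\psi_{e_2},\ldots$ of $S^{2p-3}$. It is a simply connected $\G$-space whose only nonzero reduced homology group is $\Z_{(p)}$, so its homotopy groups are $\Z_{(p)}$-modules. The group $\G$ acts trivially on them, since it acts on each sphere by rotations.

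Equivariant maps $ST\to\Sigma$ correspond to sections of the bundle $ST\times_\G\Sigma\to Q$. The pullback of this bundle along $F$ has a section, given by the projection $L_0\times S^{2p-3}\to S^{2p-3}\subset\Sigma$. The obstructions to extending it over the mapping cylinder of $F$ lie in the relative cohomology of $F$ with constant coefficients $\pi_j(\Sigma)$, which is zero. Thus there is an equivariant map $ST\to\Sigma$. Since $ST$ is compact, its image lies in a finite part of the telescope, and this retracts equivariantly onto its last sphere.
\end{proof}

Lens spaces with the same fundamental group $\Z/p$, the same dimension, and the same product of weights mod $p$ are homotopy equivalent \cite[\S29]{C}. Put $q=q_1\cdots q_p$. Since $q^p\equiv q\pmod p$, we get
\[L(p;q_1,\ldots,q_p)\simeq L(p;q,\ldots,q)=L_0.\]
The Lusternik--Schnirelmann category of a lens space equals its dimension, and it is a lower bound for the homotopy invariant $\TC$ \cite{F03}. Corollary \ref{ub} now gives
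\[2p-1\le\TC(L)=\TC(L_0)\le\GC(L_0,\text{round})\le2p-1.\]
This proves all of Theorem \ref{main} except part (b).

\section{Examples when $p=5$}\label{examples}

In this section, we state the obstruction behind Theorem \ref{main}(b) and work it out in the smallest case. From now on $p\ge5$ and $L=L(p;q_1,\ldots,q_p)$, with $0<q_i<p$.

For $a,b,c\in\G$, let $\eps(a,b,c)$ be $1$ if $\zeta^a,\zeta^b,\zeta^c$ are distinct and in counterclockwise order, $-1$ if they are distinct and in clockwise order, and $0$ if two of them coincide. Define
\begin{equation}\label{phi}
\phi(a,b,c)=\sum_{i=1}^pq_i^{-1}\,\eps(q_ia,q_ib,q_ic)\in\Fp.
\end{equation}
The function $\eps$ is the usual orientation cocycle of the circle. Hence $\phi$ is alternating, is unchanged by translating all three variables, and satisfies
\begin{equation}\label{cocycle}
\phi(b,h,l)-\phi(a,h,l)+\phi(a,b,l)-\phi(a,b,h)=0.
\end{equation}

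\begin{thm}\label{obstruction}
If $\GC(L,g)\le2p-1$ for some Riemannian metric $g$, then $\phi$ is identically zero.
\end{thm}

We prove this in Section \ref{lower}. For $L_0$ we have $\phi=p\eps=0$, in agreement with Corollary \ref{ub}.

Now let $p=5$. Changing the sign of a weight, permuting the weights, or multiplying all of them by a unit does not change the isometry type. So every $9$-dimensional lens space with fundamental group $\Z/5$ occurs in the following table.
\[
\begin{array}{c|ccc|c|c}
\text{weights}&\phi(0,1,2)&\phi(0,1,3)&\phi(0,1,4)&\TC&\gc\\ \hline
1,1,1,1,1&0&0&0&9&9\\
1,1,1,1,2&2&1&2&9&\ge10\\
1,1,1,2,2&4&2&4&9&\ge10
\end{array}
\]
For instance, in the second row $2^{-1}=3$ and $\eps(0,2,6)=\eps(0,2,1)=-1$, so $\phi(0,1,3)=4-3=1$.

\section{Properties of the cocycle $\phi$}\label{props}

In this section, we identify $\phi$ with an Euler class and relate its vanishing to the Bernoulli numbers. From here on, homology and cohomology have coefficients in $\Fp$.

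Let $V=(S^{2p-1}\times\C^p)/\G$, with $\G$ acting on both factors through the weights $q_i$. This is the vector bundle $\lambda^{q_1}\oplus\cdots\oplus\lambda^{q_p}$ over $L$, where $\lambda$ is the line bundle associated to the character $a\mapsto\zeta^a$. Let $t=c_1(\lambda)\in H^2(L)$, so that $t^{p-1}\ne0$. The unit sphere bundle of $V$ is
\[\pi:W=(S^{2p-1}\times S^{2p-1})/\G\to L,\qquad\pi[u,v]=[u].\]
It has $p$ disjoint sections $s_a[u]=[u,a\cdot u]$, for $a\in\G$.

Fix $h\ne l$ in $\G$. Three distinct points of a sphere are never collinear. Therefore, at each point $[u,v]$ of $W-s_h(L)-s_l(L)$, the vectors
\[l\cdot u-h\cdot u\qquad\text{and}\qquad v-h\cdot u\]
are linearly independent over $\R$. The quotient of $\pi^*V$ by their span is a real vector bundle of rank $2p-2$, oriented by this ordered pair and the complex orientation of $V$. Denote its Euler class by
\[\omega_{h,l}\in H^{2p-2}(W-s_h(L)-s_l(L)).\]

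\begin{prop}\label{euler}
If $a\notin\{h,l\}$, then $s_a^*\omega_{h,l}=q_1\cdots q_p\,\phi(h,l,a)\,t^{p-1}$.
\end{prop}

\begin{proof}
Along $s_a$, the two vectors are $(\alpha_iu_i)_i$ and $(\beta_iu_i)_i$, where
\[\alpha_i=\zeta^{q_il}-\zeta^{q_ih},\qquad\beta_i=\zeta^{q_ia}-\zeta^{q_ih}.\]
The pair $(\alpha_i,\beta_i)$ is a real basis of $\C$ with orientation $\eps_i=\eps(q_ih,q_il,q_ia)$. Deform it through real bases to $(1,\eps_i\sqrt{-1})$, for each $i$. The two vectors remain equivariant in $u$. They also remain independent, because some $u_i$ is nonzero. At the end they are $u$ and $Ju$, where $J$ is the complex structure on $V$ given by $\eps_i\sqrt{-1}$ on the $i$th summand.

The quotient is now a complex bundle of rank $p-1$ which is stably isomorphic to $(V,J)=\bigoplus\lambda^{\eps_iq_i}$. Its top Chern class is
\[\Bigl(\prod_i\eps_iq_i\Bigr)\Bigl(\sum_i\eps_iq_i^{-1}\Bigr)t^{p-1}.\]
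The orientation of $V$ defined by $J$ is $\prod\eps_i$ times the original one. Multiplying by this sign gives the formula.
\end{proof}

The topological argument will produce only a few relations among the values of $\phi$. The next result shows that they are enough.

\begin{prop}\label{few}
Suppose there are $a\ne b$ in $\G$ such that $\phi(h,l,a)=\phi(h,l,b)$ for all $h,l\notin\{a,b\}$. Then $\phi=0$.
\end{prop}

\begin{proof}
By (\ref{cocycle}), $\phi(a,b,l)$ has the same value $\kappa$ for all $l\notin\{a,b\}$. If $q$ is a unit and $q(b-a)\equiv d$ with $0<d<p$, then counting the points on the two arcs between $\zeta^{qa}$ and $\zeta^{qb}$ gives
\[\sum_{l\in\G}\eps(qa,qb,ql)=(p-1-d)-(d-1)\equiv-2q(b-a).\]
Since there are $p$ weights,
\[(p-2)\kappa=\sum_{l\in\G}\phi(a,b,l)=-2p(b-a)=0.\]
Thus $\phi(a,b,l)=0$ for all $l$. Using (\ref{cocycle}) again, $\phi(a,h,l)=\phi(b,h,l)$ for all $h$ and $l$. By translation invariance, $\phi$ is unchanged when $b-a$ is added to its first variable. As $b-a$ generates $\G$, we conclude that $\phi(c,h,l)=\phi(h,h,l)=0$ for all $c,h,l$.
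\end{proof}

\begin{prop}\label{bern}
If $\phi=0$, then $B_{2r}\sum_iq_i^{-2r}\equiv0\pmod p$ for $2\le2r\le p-3$.
\end{prop}

\begin{proof}
For $1\le j\le p-1$, put $R(j)=\sum_iq_i^{-1}\lfloor q_ij/p\rfloor\in\Fp$. If $0<q<p$ and $1\le j\le p-2$, then
\[\eps(0,qj,q(j+1))=1-2\bigl(\lfloor q(j+1)/p\rfloor-\lfloor qj/p\rfloor\bigr).\]
Hence $\phi(0,j,j+1)=\sum_iq_i^{-1}-2(R(j+1)-R(j))$. So if $\phi=0$, then $R$ is an affine function of $j$. The sums $\sum_{j=1}^{p-1}j^{2r-1}$ and $\sum_{j=1}^{p-1}j^{2r}$ are $0$ mod $p$ in our range, and therefore $\sum_jj^{2r-1}R(j)=0$.

Voronoi's congruence \cite[Ch.~15, \S2]{IR} states that
\[(q^{2r}-1)B_{2r}\equiv2r\,q^{2r-1}\sum_{j=1}^{p-1}j^{2r-1}\lfloor qj/p\rfloor\pmod p.\]
Divide by $q^{2r}$ and sum over $q=q_1,\ldots,q_p$. This gives
\[\Bigl(p-\sum_iq_i^{-2r}\Bigr)B_{2r}=2r\sum_jj^{2r-1}R(j)=0.\qedhere\]
\end{proof}

\section{Lower bounds}\label{lower}

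We begin with a bound that applies to every metric on every closed manifold of positive dimension. Write $F(M)=M\times M-\Delta$. Counting the sets $E_i$ which accumulate at a point, as we do in the proof, is a device from \cite{RM,DR}.

\begin{prop}\label{general}
Suppose that $\GC(M,g)\le m$, and let $N$ be an open neighborhood of $\Delta$ in $M\times M$. Then $F(M)$ is the union of $m$ open sets, each of which can be deformed within $F(M)$ into $N-\Delta$.
\end{prop}

\begin{proof}
Let $E_0,\ldots,E_m$ be as in Definition \ref{def}. Being locally compact, each $E_i$ is open in its closure. Let $Z_j$ be the set of points which lie in at least $j+1$ of the closures $\overline{E_i}$. Each $Z_j$ is closed, $Z_0=M\times M$, and $Z_{m+1}=\emptyset$.

Suppose $z\in E_i\cap(Z_j-Z_{j+1})$. Points of $Z_j$ near $z$ lie in exactly the same $j+1$ closures as $z$. In particular they lie in $\overline{E_i}$, and hence in $E_i$. So the sets $E_i$ partition $Z_j-Z_{j+1}$ into relatively open subsets, and there is a continuous choice of minimal geodesics over all of $Z_j-Z_{j+1}$.

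We recall some standard facts about cut points \cite[Ch.~III, \S4]{S}. For a unit tangent vector $w$ at $x$, let $c(w)>0$ be the last time at which the geodesic in direction $w$ is minimal. The function $c$ is continuous on the unit tangent bundle $SM$. A geodesic from $x$ which stays minimal beyond $y$ is the only minimal geodesic from $x$ to $y$. It follows that
\[SM\times(0,1]\to F(M),\qquad(w,\tau)\mapsto\bigl(x,\exp_x(\tau c(w)w)\bigr),\]
is a proper surjection which makes identifications only among points with $\tau=1$. Let $C$ be the image of $SM\times\{1\}$. Increasing $\tau$ to $1$ gives a deformation retraction $\rho:F(M)\to C$.

We claim that $C\subset Z_1$. Let $(x,y)\in F(M)-Z_1$. The complement of $Z_1$ is open and carries a continuous choice of minimal geodesics. Taking initial velocities gives a continuous injection $y'\mapsto w(y')\in T_xM$ on a neighborhood of $y$. By invariance of domain its image is open, so it contains $(1+\delta)w(y)$ for some $\delta>0$. The chosen geodesic to $y$ therefore stays minimal beyond $y$, and $(x,y)\notin C$.

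Consequently, the $m$ locally closed sets
\[A_j=\rho^{-1}\bigl(C\cap(Z_j-Z_{j+1})\bigr),\qquad1\le j\le m,\]
cover $F(M)$. Deform $A_j$ first into $C$ by $\rho$. Then slide the second point back along the chosen minimal geodesic, stopping just short of the first point. This deforms $A_j$ within $F(M)$ into $N-\Delta$.

Finally, $A_j$ is closed in some open set $O\subset F(M)$. Since $F(M)$ is an ANR, the map on $(A_j\times I)\cup(O\times\{0\})$ given by the deformation and the inclusion extends to a neighborhood in $O\times I$. This neighborhood contains $U_j\times I$ for some open set $U_j\supset A_j$. After shrinking $U_j$, the extended deformation ends in the open set $N-\Delta$.
\end{proof}

We now return to $L$, and write $n=2p-1$. Let $E=\G*\cdots*\G$ be the join of $n$ copies of $\G$. It is a finite simplicial complex of dimension $n-1$ with a free action of $\G$. We need a version of the Borsuk--Ulam theorem.

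\begin{lem}\label{bu}
Let $\Phi=S^n-\G\cdot u$ be the complement of one orbit. Every equivariant map $f:\Phi\to E$ is nonzero on $H^{n-1}$.
\end{lem}

\begin{proof}
Let $D$ be a small disk centered at $u$, and regard $E$ as a subcomplex of the infinite join $E\G$. Restrict $f$ to the complement of the interiors of the translates of $D$, and extend it to an equivariant map $\tilde f:S^n\to E\G$. The induced map $L\to B\G$ classifies the universal cover, so it sends $[L]$ to a nonzero class in $H_n(B\G)$. Since $H_n(E/\G)=0$, this class remains nonzero in $H_n(B\G,E/\G)$. There it is the image of $\tilde f_*[D,\partial D]\in H_n(E\G,E)$. The boundary map $H_n(E\G,E)\to H_{n-1}(E)$ is an isomorphism, so $f_*[\partial D]\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
In the notation of Section \ref{props}, let
\[Y=W-\bigcup_{a\in\G}s_a(L).\]
The map $[u,v]\mapsto([u],[v])$ is a regular covering $Y\to F(L)$, on which $\G$ acts through the coordinate $v$. Choose a small tubular neighborhood $N$ of $\Delta$, using the round metric. Its preimage in $W$ is a disjoint union of disk bundles $D_a$ around the sections $s_a(L)$. Put $N_a=D_a-s_a(L)\subset Y$. Each $N_a$ maps homeomorphically onto $N-\Delta$, and $\pi:N_a\to L$ is a bundle whose fiber is a punctured $n$-disk.

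Assume that $\GC(L,g)\le n$ for some metric $g$, and let $U_1,\ldots,U_n$ be the cover of $F(L)$ given by Proposition \ref{general}. Lift the deformation of $U_i$ so that it ends in $N_0$. This shows that the preimage of $U_i$ in $Y$ is a disjoint union of open sets $U_{i,a}$, for $a\in\G$, which are permuted by $\G$ and satisfy
\begin{equation}\label{deform}
U_{i,a}\text{ can be deformed within }Y\text{ into }N_a.
\end{equation}
A partition of unity subordinate to the $U_i$ defines an equivariant map $f:Y\to E$. It sends $y$ to the convex combination of the elements $a_i$ for which $y\in U_{i,a_i}$, with $a_i$ placed in the $i$th copy of $\G$.

The group $H^{n-1}(E)$ is spanned by the classes $\sigma^*$ dual to the top simplices $\sigma$. A fiber of $\pi:Y\to L$ is the space $\Phi$ of Lemma \ref{bu}. So there is a top simplex $\sigma$ for which
\[\eta=f^*\sigma^*\in H^{n-1}(Y)\]
is nonzero on $\Phi$. Let $a\in\G$ be the vertex of $\sigma$ in the first copy of $\G$. The group $H_{n-1}(\Phi)$ is generated by the small spheres around any $p-1$ of the $p$ punctures. Hence there is $b\ne a$ such that $\eta$ is nonzero on the fiber of $N_b\to L$.

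We claim that
\begin{equation}\label{kill}
\eta\,\omega=0\quad\text{for every }\omega\in H^*(Y)\text{ which vanishes on }N_a.
\end{equation}
To see this, let $K$ be the preimage under $f$ of the barycenter of $\sigma$. It is closed, it lies in $U_{1,a}$, and $\eta$ vanishes on $Y-K$. By (\ref{deform}), $\omega$ vanishes on $U_{1,a}$. The open sets $Y-K$ and $U_{1,a}$ cover $Y$, so the product is zero.

Now take distinct $h,l\notin\{a,b\}$, and let $\omega$ be the restriction to $Y$ of
\[\omega_{h,l}-\pi^*s_a^*\omega_{h,l}.\]
The class $\omega_{h,l}$ is defined on the whole disk bundles $D_a$ and $D_b$, where it equals $\pi^*s_a^*\omega_{h,l}$ and $\pi^*s_b^*\omega_{h,l}$, respectively. Thus $\omega$ vanishes on $N_a$. Restricting (\ref{kill}) to $N_b$, we obtain
\[\eta\cdot\pi^*\bigl(s_b^*\omega_{h,l}-s_a^*\omega_{h,l}\bigr)=0\quad\text{in }H^*(N_b).\]
By the Leray--Hirsch theorem and the choice of $b$, the classes $1$ and $\eta$ form a basis of $H^*(N_b)$ over $H^*(L)$. Therefore $s_b^*\omega_{h,l}=s_a^*\omega_{h,l}$.

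Proposition \ref{euler} turns this into $\phi(h,l,b)=\phi(h,l,a)$, an equation which also holds trivially when $h=l$. By Proposition \ref{few}, $\phi=0$.
\end{proof}

Theorem \ref{obstruction} and Proposition \ref{bern} give Theorem \ref{main}(b).

\begin{proof}[Proof of Corollary \ref{cor}]
For the weights $1,\ldots,1,2$ we have
\[B_2\sum_iq_i^{-2}\equiv\tfrac16\bigl(-1+\tfrac14\bigr)=-\tfrac18\not\equiv0\pmod p,\]
which proves the first assertion.

Suppose that $p$ is regular and that $L$ has a metric with $\GC=\TC$. By Theorem \ref{main}(b), $\sum_i(q_i^{-2})^r=0$ in $\Fp$ for $1\le r\le(p-3)/2$. This also holds for $r=0$, since there are $p$ terms. The Vandermonde matrix of the $(p-1)/2$ nonzero squares in $\Fp$ is invertible, so each square occurs among the $q_i^{-2}$ a multiple of $p$ times. Hence all the $q_i$ agree up to sign mod $p$, and $L$ is diffeomorphic to $L_0$. The converse is Theorem \ref{main}(a).
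\end{proof}

\section{Proof of Theorem \ref{range}}

The contrast in Theorem \ref{range} parallels the behavior of cut loci, which are triangulable for analytic metrics \cite{Bu} but need not be for smooth ones \cite{GS}. Part (a) is a direct application of tame topology.

\begin{proof}[Proof of (a)]
Identify a minimal geodesic with its initial velocity. Then $GM$ consists of the tangent vectors $w$ of length at most the diameter of $M$ such that no shorter vector at the same point has the same image under $\exp$. Since $\exp$ is analytic and only a compact set of vectors is involved, the surjection $GM\to M\times M$ is definable in the o-minimal structure $\R_{\mathrm{an}}$ \cite{DM}.

By definable choice, this map has a definable section. By cell decomposition and definable triangulation, $M\times M$ has a finite triangulation such that the section is continuous on each open simplex \cite[Chs.~3, 6, 8]{vdD}. Let $E_j$ be the union of the open $j$-simplices, for $0\le j\le2n$. Each of these simplices is open in $E_j$, so $E_j$ is an ENR and the section is continuous on it.
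\end{proof}

\begin{proof}[Proof of (b)]
Let $D\subset\R^{n-2}$ be the closed disk of radius $10$, and let $e$ be a unit vector in $\R^{n-2}$. Embed $S^2\times D$ in a coordinate ball of $M$. Choose a metric $g_0$ on $M$ which restricts there to the product of the unit round metric and the Euclidean metric. Put
\[x=(\text{north pole},0),\qquad y_s=(\text{south pole},se),\qquad0\le s\le1.\]
A path from $x$ which leaves $S^2\times D$ has length at least $10$. So the minimal $g_0$-geodesics from $x$ to $y_s$ are the paths $\gamma_{s,\theta}$ which follow the meridian of longitude $\theta$ in the first factor and a segment in the second. Each of them meets $(\text{equator})\times D$ only at its midpoint, and this midpoint determines $(s,\theta)$.

Let $\mu:[0,1]\to[0,1]$ be an increasing function with a jump at every rational point of $(0,1)$, and let $\Lambda$ be the closure of its graph. The union $Z$ of the geodesics $\gamma_{s,\theta}$ with $(s,\theta)\in\Lambda$ is compact. Choose a smooth function $\chi\ge0$ on $M$ whose zero set is $Z$, and put $g=(1+\chi)g_0$.

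Paths in $Z$ keep their length, and all other nonconstant paths become longer. For each $s$, at least one $\gamma_{s,\theta}$ lies in $Z$. Hence the minimal $g$-geodesics from $x$ to $y_s$ are those $\gamma_{s,\theta}$ which lie in $Z$. By the observation about midpoints, these are exactly the ones with $(s,\theta)\in\Lambda$.

Suppose that $\GC(M,g)$ is finite, with domains $E_0,\ldots,E_m$. The locally closed sets $\{s:(x,y_s)\in E_i\}$ cover $[0,1]$. One of them is dense in some interval, and so contains an interval. On that interval we obtain a continuous function whose graph lies in $\Lambda$. This is impossible, because the interval contains a jump of $\mu$.
\end{proof}

\end{document}
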